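\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,slashed}
\usepackage[left=3cm,right=2.5cm,top=2cm,bottom=3cm]{geometry}
\newcommand{\nn}{\nu_e\overline{\nu}_{\mu}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\bs}{\boldsymbol}

\title{Muonium annihilation into $\nn$, $\nn\gamma$ and $\nn\gamma\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest annihilation channel of muonium ($Mu$) is $Mu\to\nn\gamma\gamma$. An intermediate positron reaches its mass shell, so this rate has the same order in $\alpha$ as the one-photon rate and carries an extra factor $\ln(m_\mu/m_e)$. We obtain it in closed form, with $Br=8.9\cdot10^{-11}$ at leading order. We also include the $O(\alpha)$ and $O(m_e/m_\mu)$ corrections to the two known channels and find $Br=6.69\cdot10^{-12}$ for $\nn$ and $Br=4.53\cdot10^{-11}$ for $\nn\gamma$. The sum, $1.4\cdot10^{-10}$, is almost three times the earlier value.
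\end{abstract}

\subsection*{Introduction}

The weak annihilation of muonium was first estimated by Pontecorvo \cite{Pontecorvo}. At lowest order $Br(Mu\to\nn)=6.6\cdot10^{-12}$ \cite{Li,CLM,Shkerin}, which is within reach of the experiment proposed in \cite{Gninenko}. As in radiative $K$ capture \cite{MS}, photon emission is enhanced by the square of the released energy over $m_e$. The one-photon channel was computed in \cite{Li,Shkerin}, and Ref.~\cite{Shkerin} quotes $Br=4.3\cdot10^{-11}$ at lowest order in $\alpha$ and $m_e/m_\mu$. (We know Ref.~\cite{Li} only through the accounts in \cite{CLM,Shkerin}.) The lowest-order treatment is still in use, for example in the MACE design report \cite{MACE}.

In Sections 1 and 2 we carry both rates to next-to-leading order, separately for the two hyperfine states. The loop coefficients needed there are known from heavy-quark physics and are quoted where they are used. The closest calculations are those of $B_c\to\gamma\ell\nu$, the analogue of the singlet decay, at tree level \cite{CFP} and at one loop \cite{WangZhu}. Section 3 contains the main result: a second photon costs no additional power of $\alpha$. We have not found this channel in the literature. Its mechanism is related to the scattering of the decay positron on the atomic electron \cite{FW}, and to the regularization of an on-shell propagator by the finite size of a beam \cite{MelnikovSerbo}.

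\subsection*{1. $Mu\to\nn$ annihilation}

We consider an isolated $1S$ atom at rest and use the notation
\begin{gather*}
M=m_\mu+m_e,\qquad r=\frac{m_e}{m_\mu},\qquad L=\ln\frac1r,\qquad
\Gamma_0=\frac{G_F^2m_\mu^5}{192\pi^3},\\
\psi(\mathbf x)=\sqrt{\kappa^3/\pi}\;e^{-\kappa|\mathbf x|},\qquad
\kappa=\frac{\alpha m_e}{1+r}.
\end{gather*}
Branching ratios are $Br=\Gamma\tau$, where $\tau$ is the muon lifetime. The inputs are $\alpha^{-1}=137.036$, $r^{-1}=206.7683$, $L=5.33160$ and $\Gamma_0\tau=1.00440$. A bar over $\Gamma$ denotes the spin average, with weight $1/4$ for the singlet and $3/4$ for the triplet.

\subsubsection*{Neutrino pair}

After a Fierz transformation the Fermi interaction reads
\[
\mathcal L=-\frac{G_F}{\sqrt2}\,J^\rho\;\overline\nu_eO_\rho\nu_\mu+\text{h.c.},\qquad
J^\rho=\overline\mu\,O^\rho e,\qquad O^\rho=\gamma^\rho(1-\gamma_5).
\]
QED corrections affect only $J^\rho$. The remaining electroweak corrections are contained in $G_F$, up to terms of order $m_\mu^2/m_W^2$.

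Let the neutrino momenta be $l$ and $l'$, with $Q=l+l'$. Two-body phase space gives $\int d\Pi_2\,l^\rho l'^\lambda=(Q^2g^{\rho\lambda}+2Q^\rho Q^\lambda)/96\pi$, so the integrated neutrino tensor is $(Q^\rho Q^\lambda-Q^2g^{\rho\lambda})/3\pi$. For a final state with $N$ photons and $H^\rho=\langle N\gamma|J^\rho|Mu\rangle$ it follows that
\begin{equation}\label{master}
d\Gamma=\frac{G_F^2}{12\pi M}\left(|Q\cdot H|^2-Q^2\,H\cdot H^*\right)
\frac1{N!}\prod_{i=1}^N\frac{d^3k_i}{(2\pi)^32\omega_i}.
\end{equation}

\subsubsection*{Bound state}

The bound amplitude is obtained from the free one by
\begin{equation}\label{bound}
H^\rho=\sqrt{\frac{2M}{4m_em_\mu}}\int\frac{d^3p}{(2\pi)^3}\,
\widehat\psi(\mathbf p)\,H^\rho_{\rm free}(\mathbf p).
\end{equation}
If $H_{\rm free}$ is smooth on the scale $|\mathbf p|\sim\kappa$, the integral equals $\psi(0)H_{\rm free}(0)$. This holds in Sections 1 and 2 and fails in Section 3.

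In the chiral representation the spinors at rest are $u=\sqrt{m_e}\,(\xi,\xi)$ and $v=\sqrt{m_\mu}\,(\eta,-\eta)$. Then $\overline vO^\rho u=2\sqrt{m_em_\mu}\,\eta^\dagger\overline\sigma^\rho\xi$, where $\overline\sigma^\rho=(1,-\bs\sigma)$. For a hyperfine state, $\xi\eta^\dagger$ is replaced by a $2\times2$ matrix $S$. It is $1/\sqrt2$ for the singlet and $\bs\sigma\cdot\mathbf e/\sqrt2$ for the triplet with polarization $\mathbf e$. Without photons,
\[
H^\rho=\sqrt{2M}\,\psi(0)\Tr(\overline\sigma^\rho S).
\]

\subsubsection*{Decay width}

For the singlet $H^\rho\propto Q^\rho$ to all orders, and (\ref{master}) vanishes. For the triplet (\ref{master}) gives $G_F^2M^2|\psi(0)|^2/3\pi$.

Relativistic corrections to $\psi$ start at order $\alpha^2$. The $O(\alpha)$ correction is therefore the matching factor of the vector current at threshold. For quarks of masses $m_1,m_2$ this factor is \cite{vector}
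\[
1+\frac{C_F\alpha_s}{4\pi}\left(3\,\frac{m_1-m_2}{m_1+m_2}\ln\frac{m_1}{m_2}-8\right).
\]
The diagrams are Abelian, so the QED result follows from $C_F\alpha_s\to\alpha$. Squaring and averaging over spins, we find
\begin{equation}\label{res0}
\overline\Gamma=\frac{48\pi\alpha^3r^3}{1+r}\,\Gamma_0
\left[1+\frac\alpha\pi\left(\frac32\,\frac{1-r}{1+r}\,L-4\right)\right],
\qquad Br=6.69\cdot10^{-12}.
\end{equation}
The radiative correction is $+0.91\%$.

\subsection*{2. $Mu\to\nn\gamma$ annihilation}

\subsubsection*{Tree amplitude}

Let $t=(1,\mathbf 0)$, $n=(1,0,0,1)$, $k=\omega n$ and $y=2\omega/M\in[0,1]$. We choose the gauge $\epsilon\cdot t=0$. The Dirac equation removes everything except $\slashed k$ from the numerators of the propagators. Emission from the electron and from the muon then gives
\begin{equation}\label{tree}
H^\rho_{\rm free}=e\,\overline v\left[\frac{O^\rho\slashed n\slashed\epsilon^*}{2m_e}
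+\frac{\slashed n\slashed\epsilon^*O^\rho}{2m_\mu}\right]u .
\end{equation}
The diagonal blocks of $\slashed n\slashed\epsilon^*$ are $(1-\sigma_3)\,\bs\sigma\cdot\bs\epsilon^*$ and $-(1+\sigma_3)\,\bs\sigma\cdot\bs\epsilon^*$. For photon helicity $\pm$ we have $\bs\sigma\cdot\bs\epsilon^*=\sqrt2\,\sigma_\mp$, where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. Each diagram thus produces one helicity, and the two do not interfere:
\begin{equation}\label{hel}
H_+^\rho=\frac{2e\sqrt M\,\psi(0)}{m_e}\Tr(\overline\sigma^\rho\sigma_-S),\qquad
H_-^\rho=-\frac{2e\sqrt M\,\psi(0)}{m_\mu}\Tr(\overline\sigma^\rho S\sigma_+).
\end{equation}

Here $Q\cdot\overline\sigma=M\,{\rm diag}(1-y,1)$ and $Q^2=M^2(1-y)$. Any vector $h^\rho=\Tr(\overline\sigma^\rho X)$ satisfies $h\cdot h^*=2|\Tr X|^2-2\Tr XX^\dagger$, and hence
\[
|Q\cdot h|^2-Q^2h\cdot h^*=M^2\left[\,|(1-y)X_{11}-X_{22}|^2
+2(1-y)\left(|X_{12}|^2+|X_{21}|^2\right)\right].
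\]
For $X=\sigma_-S$ the square bracket is $|S_{12}|^2+2(1-y)|S_{11}|^2$. For $X=S\sigma_+$ it is the same with $S_{21}$ in place of $S_{12}$. The two terms describe a longitudinal and a transverse neutrino pair. After averaging over the photon direction, both brackets become $w_\parallel+w_\perp(1-y)$, with
\[
(w_\parallel,w_\perp)=(0,1)\ \text{(singlet)},\quad
(\tfrac13,\tfrac13)\ \text{(triplet)},\quad
(\tfrac14,\tfrac12)\ \text{(average)}.
\]
Equation (\ref{master}) now gives
\begin{equation}\label{spec}
\frac{d\Gamma_\gamma}{dy}=16\,\alpha^4r(1+r)(1+r^2)\,\Gamma_0\;
y\left[w_\parallel R_\parallel^2+w_\perp(1-y)R_\perp^2\right],
\end{equation}
with $R_\parallel=R_\perp=1$ at tree level. The tree result is exact in $r$ and needs only $\omega\gg\kappa$. For $r\to0$ its spin average reproduces the spectral shape and the width of \cite{Shkerin}.

\subsubsection*{One-loop correction}

The atom and all final particles are neutral, so the virtual correction is infrared finite by itself. We need it only at leading power in $r$. It is enough to keep $H_+$ and to take $\omega\gg m_e$, since photons with $\omega\lesssim m_e$ supply a fraction $O(r^2)$ of the rate.

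Vacuum polarization on the photon leg is absorbed in the on-shell value of $\alpha$. The other one-loop diagrams are those of $B\to\gamma\ell\nu$ for a nonrelativistic meson, with $C_F\alpha_s\to\alpha$. At leading power that amplitude factorizes \cite{fact}. In our notation the theorem prescribes two replacements in $H_+$:
\begin{equation}\label{fact}
h^\rho\to C_1h^\rho+(C_2t^\rho+C_3n^\rho)h^0,\qquad
\frac1{m_e}\to F\int_0^\infty\frac{dz}{z}\,\mathcal J(z)\,\phi_+(z).
\end{equation}
Here $h^\rho=\Tr(\overline\sigma^\rho\sigma_-S)$. The $C_i$ are the hard coefficients of the current, $\mathcal J$ is the jet function, and $F$ is the static decay constant divided by its tree value. The light-cone distribution amplitude $\phi_+$ equals $\delta(z-m_e)$ at lowest order. The spin of the heavy particle decouples below the scale $m_\mu$, so $F$, $\mathcal J$ and $\phi_+$ are the same for the singlet and the triplet \cite{GN}.

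Put $a=\alpha/4\pi$, $\ell=\ln(2\omega/m_e)\simeq L+\ln y$ and $b=\ln(\mu_R/m_e)$, where $\mu_R$ is the $\overline{\rm MS}$ scale. The hard coefficients \cite{hard} and the jet function \cite{fact} are
\begin{align*}
C_1&=1+a\left[-2(\ell-b)^2+5(\ell-b)-\frac{3-2y}{1-y}\ln y-2\Li(1-y)-\frac{\pi^2}{12}-6\right],\\
C_2&=a\left[\frac2{1-y}+\frac{2y\ln y}{(1-y)^2}\right],\qquad
C_3=a\left[\frac{y(1-2y)\ln y}{(1-y)^2}-\frac y{1-y}\right],\\
\mathcal J(m_e)&=1+a\left[(\ell-2b)^2-1-\frac{\pi^2}6\right].
\end{align*}
For a Coulomb bound state, Bell and Feldmann \cite{BF} obtained
\[
F=1+a(3b-4),\qquad
m_e\int_0^\infty\frac{dz}z\,\phi_+(z)=1-a\left(2b^2-2b+\frac{3\pi^2}4-2\right).
\]

The transverse part of $h$ has $h^0=0$ and is multiplied by $C_1$. The longitudinal part is $h^\rho=S_{12}n^\rho$. The vector $Q=Mt-\omega n$ drops out of (\ref{master}), so $t$ may be replaced by $yn/2$. The longitudinal part is therefore multiplied by
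\[
C_1+\frac y2C_2+C_3=C_1+a\,\frac{y\ln y}{1-y}.
\]
Collecting the factors in (\ref{fact}), we find
\begin{equation}\label{R}
\begin{aligned}
R_\parallel^2&=1+\frac\alpha{2\pi}\left[-\ell^2+5\ell-3\ln y-2\Li(1-y)-9-\pi^2\right],\\
R_\perp^2&=R_\parallel^2-\frac\alpha{2\pi}\,\frac{y\ln y}{1-y}.
\end{aligned}
\end{equation}
All dependence on $b$ has cancelled, which checks the logarithmic terms.

\subsubsection*{Decay width}

To integrate (\ref{spec}) we use
\[
\int_0^1y^{j-1}\ln^ky\,dy=\frac{(-1)^kk!}{j^{k+1}},\qquad
\int_0^1y^{j-1}\Li(1-y)\,dy=\frac1j\Bigl(\frac{\pi^2}6-\sum_{i=1}^j\frac1{i^2}\Bigr).
\]
The result is
\begin{equation}\label{res1}
\Gamma_\gamma=16\,\alpha^4r(1+r)(1+r^2)\,\Gamma_0
\left[\frac{w_\parallel}2\Bigl(1+\frac{\alpha}{2\pi}\delta_\parallel\Bigr)
+\frac{w_\perp}6\Bigl(1+\frac{\alpha}{2\pi}\delta_\perp\Bigr)\right],
\end{equation}
where
\begin{align*}
\delta_\parallel&=-L^2+6L-8-\tfrac43\pi^2=-17.60,\\
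\delta_\perp&=-L^2+\tfrac{20}3L-9-\tfrac43\pi^2=-15.04 .
\end{align*}
For the spin average the radiative correction is $-1.92\%$, and $Br=4.53\cdot10^{-11}$.

\subsection*{3. $Mu\to\nn\gamma\gamma$ annihilation}

\subsubsection*{$\mu^+e^-\to\nn\gamma\gamma$ process}

There are six tree diagrams. Let $K=k_1+k_2$. For constituents at rest the denominators of the propagators are
\[
-2m_e\omega_i,\qquad-2m_\mu\omega_i,\qquad K^2-2m_\mu K^0,\qquad
\Delta\equiv K^2-2m_eK^0 .
\]
The first two vanish only for a soft photon, and they cancel against the numerators as in (\ref{tree}). The third is negative, because $K^2\le(K^0)^2$ and $K^0\le M<2m_\mu$.

The last denominator belongs to the two diagrams with both photons on the electron line, and it passes through zero inside the phase space. Indeed, $\Delta=q^2-m_e^2$ with $q=K-m_et$. At $\Delta=0$ the muon decays into a real positron of momentum $q=(E,\mathbf K)$, which then annihilates with the electron. Near this surface the amplitude, including the neutrino current, is up to a phase
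\begin{equation}\label{pole}
\mathcal M_{\rm free}=\frac{\mathcal N}{\Delta+i0}+\text{regular terms},\qquad
\mathcal N=\sum_{\lambda}\mathcal M(\mu^+\to e^+_\lambda\nn)\,
\mathcal M(e^+_\lambda e^-\to\gamma\gamma),
\end{equation}
where $\lambda$ is the positron helicity. Multiplying this amplitude by $\psi(0)$ would give the divergent rate $\int d\Delta/\Delta^2$. The electron momentum must be kept in this propagator.

\subsubsection*{Bound state}

In the integral over the relative energy of the constituents, the positron pole lies on the same side of the contour as the muon pole. We close the contour on the other side, which puts the electron on its mass shell. The denominator in (\ref{pole}) becomes
\[
\Delta+2\mathbf K\cdot\mathbf p+O(K^0\mathbf p^2/m_e)+i0 .
\]
For a relativistic positron and $|\mathbf p|\sim\kappa$, the quadratic term is smaller than the linear one by a factor $\alpha$. The $\mathbf p$ dependence of the rest of the amplitude is also a relative $O(\alpha)$ effect. The integral in (\ref{bound}) is then
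\begin{equation}\label{BW}
\int\frac{d^3p}{(2\pi)^3}\,\frac{\widehat\psi(\mathbf p)}{\Delta+2\mathbf K\cdot\mathbf p+i0}
=-i\int_0^\infty dz\,e^{iz\Delta}\,\psi(2z\mathbf K)
=\frac{\psi(0)}{\Delta+2i\kappa|\mathbf K|}.
\end{equation}
The finite size of the atom turns the pole into a peak of half-width $2\kappa|\mathbf K|$.

On the peak $K^2=2m_eK^0$, and both photon energies obey $\omega_i\ge(K^0-|\mathbf K|)/2>m_e/2$. The numerator and the photon phase space therefore vary on the scale $\Delta\sim m_eK^0$. The peak is narrower than this by a factor $\alpha$, whatever the value of $r$. We may thus substitute
\begin{equation}\label{narrow}
\frac1{\Delta^2+4\kappa^2\mathbf K^2}\to\frac{\pi}{2\kappa|\mathbf K|}\,\delta(\Delta).
\end{equation}
The factor $1/\kappa\propto1/\alpha$ compensates the coupling of the second photon. The regular terms, their interference with the peak, and the tails of the peak have no such factor. They are of relative order $\alpha$, up to logarithms.

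\subsubsection*{Decay width}

The four-body phase space factorizes as
\[
d\Pi_4=\frac{d\Delta}{2\pi}\,\frac{d^3q}{(2\pi)^32E}\,d\Pi_2(Q)\,d\Pi_2(K).
\]
In the spin average the muon and the electron are independently unpolarized. After integration over the photons, rotational symmetry about $\mathbf K$ and parity make the annihilation factor proportional to the unit matrix in $\lambda$. The two factors of $\mathcal N$ can then be squared separately:
\begin{align*}
\frac12\int d\Pi_2(K)\,\overline{|\mathcal M(e^+e^-\to\gamma\gamma)|^2}&=4m_e|\mathbf K|\,\sigma_{\rm ann}(E),\\
\frac{d^3q}{(2\pi)^32E}\int d\Pi_2(Q)\,\overline{|\mathcal M(\mu^+\to e^+\nn)|^2}&=2m_\mu\,d\Gamma_\mu .
\end{align*}
Here $d\Gamma_\mu$ is the differential width of a free muon, and $\sigma_{\rm ann}$ is the annihilation cross section on an electron at rest. Together with (\ref{bound}), (\ref{BW}) and (\ref{narrow}) this gives
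\begin{equation}\label{conv}
\overline\Gamma_{\gamma\gamma}
=\frac{|\psi(0)|^2}{4m_em_\mu}\int\frac{4m_e|\mathbf K|\,\sigma_{\rm ann}}{4\kappa|\mathbf K|}\,2m_\mu\,d\Gamma_\mu
=\frac{\kappa^2}{2\pi}\int\sigma_{\rm ann}(E)\,d\Gamma_\mu .
\end{equation}
The normalization has a simple check. The coefficient $\kappa^2/2\pi=\int_0^\infty|\psi(x)|^2dx$ is the electron column density crossed by a positron that starts at the centre of the atom.

Write $E=m_ec$ with $c=\cosh\theta$ and $s=\sinh\theta$. The endpoint of the positron spectrum is at $\theta=L$, where $c$ equals $C=\cosh L=(1+r^2)/2r$. The tree-level Michel spectrum with a massive positron and Dirac's cross section \cite{Dirac} are
\begin{align*}
d\Gamma_\mu&=32\,r^4\,\Gamma_0\,s^2\,(3Cc-2c^2-1)\,d\theta,\\
\sigma_{\rm ann}&=\frac{\pi\alpha^2}{m_e^2}\,\frac{(c^2+4c+1)\,\theta-(c+3)\,s}{(c+1)\,s^2}.
\end{align*}
Equation (\ref{conv}) becomes
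\begin{equation}\label{res2}
\overline\Gamma_{\gamma\gamma}=\frac{16\,\alpha^4r^4}{(1+r)^2}\,I\,\Gamma_0,\qquad
I=\int_0^L(3Cc-2c^2-1)\,\frac{(c^2+4c+1)\theta-(c+3)s}{c+1}\,d\theta .
\end{equation}
Polynomial division brings the integrand to the form
\begin{multline*}
\theta\left[-2c^3+(3C-6)c^2+(9C+3)c-6C-7\right]\\
+s\left[2c^2-(3C-4)c-6C-3\right]+6(C+1)\,\frac d{d\theta}\,\frac{\theta s}{c+1}.
\end{multline*}
Each term is elementary, and we obtain
\begin{equation}\label{I}
I=\frac{5C^2+36C+46}6\,L\sinh L-\frac{9C+20}4\,L^2-\frac{(C-1)(49C^2+463C+10)}{36}.
\end{equation}
As a check, both (\ref{I}) and the integral in (\ref{res2}) behave as $5L^4/8$ for $L\to0$. In the opposite limit $r\to0$,
\begin{equation}\label{lead}
\overline\Gamma_{\gamma\gamma}\simeq\frac53\,\alpha^4r\left(L-\frac{49}{30}\right)\Gamma_0,\qquad
\frac{\overline\Gamma_{\gamma\gamma}}{\overline\Gamma_\gamma}\simeq\frac12\left(L-\frac{49}{30}\right).
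\end{equation}
The ratio contains no power of $\alpha$. For the physical masses $I=3.623\cdot10^6$, so that
\[
\overline\Gamma_{\gamma\gamma}=6.495\,\alpha^4r\,\Gamma_0,\qquad Br=8.9\cdot10^{-11}.
\]

\subsubsection*{Hyperfine states}

We compute the spin dependence at leading power in $r$. The spin density matrix of the atom is $(1+\chi\,\bs\sigma_\mu\cdot\bs\sigma_e)/4$, with $\chi=-1$ for the singlet and $\chi=1/3$ for the triplet. A positron with $x=2E/m_\mu$ and direction $\mathbf n$ has its spin along $\mathbf n$ and is produced at the rate
\[
d\Gamma_\mu=2\Gamma_0\,x^2\left[3-2x+(2x-1)\,\bs\sigma_\mu\cdot\mathbf n\right]dx\,\frac{d\Omega}{4\pi}.
\]

We also need the cross section $\sigma_{\uparrow\downarrow}$ for antiparallel $e^+$ and $e^-$ spins. It is known \cite{Page}, and its high-energy limit is short to derive. In the $e^+e^-$ frame the helicities are equal, so the amplitude requires a chirality flip. It survives only in the collinear peaks $k_\perp\sim m_e$, through the mass term of the exchanged propagator:
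\[
|\mathcal M|=\frac{e^2m_e\,|\overline v\slashed\epsilon_2^*\slashed\epsilon_1^*u|}{k_\perp^2+m_e^2}
=\frac{e^2m_e\sqrt{K^2}}{k_\perp^2+m_e^2}
\]
for each of the four pairs of linear polarizations. We integrate $d\sigma=\sum|\mathcal M|^2dk_\perp^2/16\pi(K^2)^2$ over one peak, since the photons are identical. This gives $\sigma_{\uparrow\downarrow}=4\pi\alpha^2/K^2=2\pi\alpha^2/m_eE$. As an operator on the electron spin, the cross section is therefore
\[
\sigma_{\rm ann}+(\sigma_{\rm ann}-\sigma_{\uparrow\downarrow})\,\bs\sigma_e\cdot\mathbf n
=\frac{\pi\alpha^2}{m_eE}\left[L+\ln x-1+(L+\ln x-3)\,\bs\sigma_e\cdot\mathbf n\right].
\]
We insert both operators in (\ref{conv}) and take the trace with the density matrix:
\begin{equation}\label{hfs}
\frac{\Gamma_{\gamma\gamma}-\overline\Gamma_{\gamma\gamma}}{\alpha^4r\,\Gamma_0}
=\chi\int_0^12x(2x-1)(L+\ln x-3)\,dx=\chi\left(\frac L3-\frac{17}{18}\right).
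\end{equation}

\subsubsection*{Slow positrons}

The free positron propagator is inadequate for $\theta\lesssim\alpha$. The continuum states in this region are negligible: they are produced with probability $O(\alpha^3r^3)$ and annihilate with probability $O(\alpha^3)$. A slow positron can, however, bind into positronium ($Ps$). This separate decay, $Mu\to Ps\,\nn$, was pointed out in \cite{Greub} without a rate. We evaluate it at lowest order in $\alpha$ and $r$ in the sudden approximation described there.

For small $\theta$ the Michel spectrum is $d\Gamma_\mu=(G_F^2m_\mu^2/2\pi)\,d^3q/(2\pi)^3$, that of a point source. The overlap with a positronium state $\varphi_j$ of momentum $\mathbf P$ is $\int d^3x\,e^{-i\mathbf P\cdot\mathbf x/2}\varphi_j^*\psi$. Integrating its square over $\mathbf P$ by Parseval's identity gives
\[
\overline\Gamma_{Ps}=\frac{4G_F^2m_\mu^2}{\pi}\sum_{N=1}^\infty\int d^3x\,\rho_N|\psi|^2,
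\]
where $\rho_N$ is the sum of $|\varphi_j|^2$ over the orbital states of shell $N$. With $z=\kappa|\mathbf x|/2$,
\[
\rho_1=\frac{\kappa^3}{8\pi}e^{-2z},\qquad
\rho_2=\frac{\kappa^3}{256\pi}(4-4z+2z^2)\,e^{-z}.
\]
Every $\rho_N$ decreases with distance \cite{March}, so $\rho_N\le\kappa^3/8\pi N^3$. Hence
\[
\overline\Gamma_{Ps}=48\pi\alpha^3r^3\,\Gamma_0\left(\frac{16}{27}+\frac{256}{3125}+\varepsilon\right),\qquad
0<\varepsilon\le\sum_{N\ge3}\frac2{N^3}<0.155,
\]
and $Br$ lies between $4.5\cdot10^{-12}$ and $5.5\cdot10^{-12}$. We do not count this decay as annihilation.

\subsection*{Results}

Equations (\ref{res0}), (\ref{res1}), (\ref{res2}) and (\ref{hfs}) give the following branching ratios, in units of $10^{-11}$. The last column shows the relative order of the omitted terms, up to logarithms.

\begin{center}
\begin{tabular}{lccccl}
\hline
Channel & Singlet & Triplet & Average & Ref.~\cite{Shkerin} & Omitted\\
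\hline
$\nn$ & 0 & 0.892 & 0.669 & 0.66 & $\alpha^2$\\
$\nn\gamma$ & 3.63 & 4.82 & 4.53 & 4.3 & $\alpha^2$, $\alpha r$\\
$\nn\gamma\gamma$ & 7.8 & 9.3 & 8.9 & -- & $\alpha$; also $r$ in (\ref{hfs})\\
\hline
Sum & 11.4 & 15.0 & 14.1 & 5.0 & \\
\hline
\end{tabular}
\end{center}

We expect the first two rows to hold to a few parts per thousand. The $O(\alpha)$ correction to the third row has not been computed. Its natural size is $(\alpha/\pi)L^2\approx7\%$, and channels with three photons enter at the same order. These uncertainties are estimates, not bounds.

With our inputs the lowest-order formula of \cite{Shkerin}, $\overline\Gamma_\gamma=\frac{10}3\alpha^4r\,\Gamma_0$, gives $4.59\cdot10^{-11}$ rather than the quoted $4.3\cdot10^{-11}$. The mass corrections raise this by $0.49\%$ and the loop correction lowers it by $1.92\%$.

The channels with no photon or one photon make up little more than a third of the annihilation width. The invisible signal is nevertheless given by (\ref{res0}). Both photons on the peak (\ref{BW}) have energies above $m_e/2$, which exceeds the threshold $\omega_0=100$~keV considered in \cite{Gninenko}. By (\ref{spec}), single photons below this threshold add only a fraction $\alpha\omega_0^2/2\pi m_e^2\approx4\cdot10^{-5}$ to the invisible rate.

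\end{document}
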